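\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\O{\mathcal O}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\End{End}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\GL{GL}

\begin{document}

\title{Seshadri constants on $E\times E$\\ by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   We give a short proof of the formulas of Bauer and Schulz for the
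   Seshadri constants on $E\times E$, where the elliptic curve $E$ has
   endomorphism ring $\Z$, $\Z[i]$ or $\Z[e^{\pi i/3}]$. A division
   with remainder shows that, up to an automorphism, every ample class
   has non-negative coefficients in the standard basis of the
   N\'eron--Severi group. Its Seshadri constant can then be read off.
   The argument treats the three rings at once, and it shortens the
   ranges over which the minima in the formulas are taken.
\end{abstract}

\section*{Introduction}

Let $L$ be an ample line bundle on an abelian surface $X$. Its
\emph{Seshadri constant} is the number
$$
   \eps(L)=\inf_C\frac{L\cdot C}{\mult_0C}\ ,
$$
where $C$ runs through the irreducible curves containing the origin.
By translation, any other point would give the same value. We refer to
\cite[Chapt.~5]{PAG} for background.

These numbers were determined for Picard number one in \cite{Bau99}.
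Bauer and Schulz \cite{BS08} then computed them on $X=E\times E$ for
the elliptic curves $E$ whose endomorphism ring is $\Z$ or $\Z[\zeta]$,
with $\zeta=i$ or $\zeta=e^{\pi i/3}$. Our aim is a simpler proof of
their results. Write $F_1=\{0\}\times E$ and $F_2=E\times\{0\}$, let
$\Delta$ be the diagonal, and in the case $\End(E)=\Z[\zeta]$ let
$\Sigma$ be the graph of $\zeta$.

\begin{introtheorem}[Bauer--Schulz]\label{thm no cm}
   Suppose that $\End(E)=\Z$ and that
   $L=\O_X(b_1F_1+b_2F_2+b_3\Delta)$ is ample. Let
   $a_1\ge a_2\ge a_3$ be the coefficients $b_1,b_2,b_3$ in decreasing
   order. Then $\eps(L)$ is the least of the numbers
   \begin{itemize}
   \item[\rm(1)] $a_2+a_3$,
   \item[\rm(2)]
      $\dfrac{a_2a_1^2+a_1a_2^2+a_3(a_1+a_2)^2}{\gcd(a_1,a_2)^2}$,
   \item[\rm(3)] $a_1d^2+a_2c^2+a_3(c+d)^2$, for coprime $c,d\in\N$
      with $c+d<\frac1{\sqrt2}(a_1+a_2)$.
   \end{itemize}
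\end{introtheorem}

\begin{introtheorem}[Bauer--Schulz]\label{thm cm}
   Suppose that $E=\C/(\Z+\zeta\Z)$ and that
   $L=\O_X(a_1F_1+a_2F_2+a_3\Delta+a_4\Sigma)$ is ample. Then
   $$
      \eps(L)=\min\bigl\{P(a,b,c,d)\bigm|
      (a,b,c,d)\in\Z^4\setminus\{0\},\ |a|,|b|,|c|,|d|\le B\bigr\}\ ,
   $$
   with $P$ and $B$ as follows.
   \begin{itemize}
   \item[\rm(i)] For $\zeta=i$ put $n(u,v)=u^2+v^2$ and
      \begin{align*}
         P&=a_1n(a,b)+a_2n(c,d)+a_3n(a-c,b-d)+a_4n(b+c,d-a)\ ,\\
         B&=\frac{8\max\{(a_1+a_3+a_4)^2,\ (a_2+a_3+a_4)^2,\
            a_3^2,\ a_4^2\}}
            {a_1a_2+(a_1+a_2)(a_3+a_4)+2a_3a_4}\ .
      \end{align*}
   \item[\rm(ii)] For $\zeta=e^{\pi i/3}$ put $n(u,v)=u^2+uv+v^2$ and
      \begin{align*}
         P&=a_1n(a,b)+a_2n(c,d)+a_3n(a-c,b-d)+a_4n(b+c,d-a-b)\ ,\\
         B&=\frac{8M^2}
            {3\bigl(a_1a_2+(a_1+a_2)(a_3+a_4)+a_3a_4\bigr)}\ ,
      \end{align*}
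      where $M$ is the largest of $2|a_1+a_3+a_4|$, $2|a_2+a_3+a_4|$,
      $|2a_3+a_4|$, $|a_3+2a_4|$ and $|a_3-a_4|$.
   \end{itemize}
\end{introtheorem}

(In \cite{BS08} the exclusion of the zero vector is left implicit.)
We deduce both theorems from a single statement.

\begin{introtheorem}\label{thm min}
   Let $R=\End(E)$ be $\Z$, $\Z[i]$ or $\Z[e^{\pi i/3}]$, and let
   $L\equiv a_1F_1+a_2F_2+a_3\Delta+a_4\Sigma$ be ample. Then
   $$
      \eps(L)=\min_{(x,y)\in R^2\setminus\{0\}}
      \bigl(a_1|x|^2+a_2|y|^2+a_3|y-x|^2+a_4|y-\zeta x|^2\bigr)\ ,
   $$
   and $\eps(L)$ is the degree of $L$ on an elliptic curve. For $R=\Z$
   the terms with $a_4$ are omitted.
\end{introtheorem}

The proofs in \cite{BS08} describe all elliptic curves on $X$, find
one of degree at most $\sqrt{L^2}$ by the theorems of Hermite and
Mahler, and then rule out curves of higher genus. For the last step
they use an estimate from \cite{BSz98} when $R=\Z$, and otherwise the
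Hodge index theorem together with a lemma on submaximal curves from
\cite{Bau99}. Complex multiplication requires in addition an appendix
on congruences. Schmidt \cite{Sch19} treated products of isogenous
curves without complex multiplication by means of reduced binary
forms. He too classifies the elliptic curves and compares their
degrees with $\sqrt{L^2}$, and he appeals to the argument of
\cite{BS08} for the remaining curves.

None of these steps is needed here. When all $a_j$ are non-negative,
$\eps(L)$ is found by comparing multiplicities at the origin. This
observation is the introductory Example~2.1 of \cite{BS08}, and
\cite[Sect.~4]{BGS} has the version with complex multiplication. Our
point is that \emph{an automorphism of $X$ takes every ample class to
this easy case}. We choose coordinates in which $L\cdot F_1$ is least,
and reduce $a_3$ and $a_4$ modulo this number.

The method of reduction is classical. It goes back to Lagrange and
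Gauss for binary quadratic forms, and to Hermite for Hermitian ones.
For $R=\Z$ the normal form that we reach is Selling's \cite{Sel74},
the obtuse superbase of \cite{Con97}. The translation of line bundles
into forms is also standard; see \cite{RS}, and \cite{Kaw97,PS} for its
use in finding fundamental domains in the nef cone. Schmidt
\cite{Sch22} has pointed out that the Seshadri function of an abelian
surface is determined on a fundamental cone, and that for $E\times E$
with $R=\Z$ it is linear on such a cone. What we contribute is one
short reduction for all three rings, used as the proof of the
formulas, and a direct derivation of the finite ranges.

Sect.~\ref{sect forms} attaches a Hermitian form to each line bundle.
Sect.~\ref{sect reduction} contains the reduction and the proof of
Theorem~\ref{thm min}. Theorems~\ref{thm no cm} and~\ref{thm cm} are
deduced in Sections~\ref{sect no cm} and~\ref{sect cm}.

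\paragraph{\it Convention.}
The ground field is $\C$, and $\equiv$ denotes numerical equivalence.
The ring $R=\End(E)\subset\C$ is one of the three rings above. If
$R=\Z$, then $a_4=0$ and all mention of $\zeta$ and $\Sigma$ is to be
ignored.

\section{Seshadri constants and Hermitian forms}\label{sect forms}

We rely on three textbook facts.
\begin{itemize}
\item[(a)]
   If $D$ is an effective divisor on $X$ and the irreducible curve $C$
   is not a component of $D$, then
   $D\cdot C\ge\mult_0D\cdot\mult_0C$ (see \cite[Sect.~12.4]{Ful}).
\item[(b)]
   For $r\in R$, the line bundle $r^*\O_E(0)$ has degree $|r|^2$.
   (If $E=\C/\Lambda$ and $r\ne0$, this is the index of $r\Lambda$ in
   $\Lambda$.)
\item[(c)]
   The group $\NS(X)\cong\Z\oplus\Z\oplus\End(E)$ has the basis
   $F_1,F_2,\Delta,\Sigma$ over $\Z$ (see \cite[Thm.~11.5.1]{BL}).
\end{itemize}

For $(x,y)\in R^2$ consider the map $\varphi_{x,y}:E\to X$,
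$p\mapsto(xp,yp)$, and for a line bundle $L$ on $X$ put
$$
   q_L(x,y)=\deg\varphi_{x,y}^*L\ .
$$
The values of $q_L$ at $(0,1)$, $(1,0)$, $(1,1)$, $(1,\zeta)$ are thus
the degrees of $L$ on $F_1,F_2,\Delta,\Sigma$. A matrix
$g\in\GL_2(R)$ defines an automorphism of $X$, and the definitions give
$$
   q_{g^*L}=q_L\circ g\ ,\qquad\text{and}\qquad
   \eps(g^*L)=\eps(L)\quad\text{for ample $L$.}
$$

\begin{lemma}\label{lemma form}
   Let $L\equiv a_1F_1+a_2F_2+a_3\Delta+a_4\Sigma$.
   \begin{itemize}
   \item[\rm(i)] We have
      $q_L(x,y)=a_1|x|^2+a_2|y|^2+a_3|y-x|^2+a_4|y-\zeta x|^2$.
   \item[\rm(ii)] If $L$ is ample and $(x,y)\ne0$, then
      $\eps(L)\le q_L(x,y)$.
   \end{itemize}
\end{lemma}

\begin{proof}
   (i) The divisors $F_1,F_2,\Delta,\Sigma$ are the pull-backs of
   $0\in E$ under the homomorphisms sending $(p_1,p_2)$ to $p_1$,
   $p_2$, $p_2-p_1$, $p_2-\zeta p_1$. The composites of these with
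   $\varphi_{x,y}$ are $x$, $y$, $y-x$, $y-\zeta x$. Now apply (b).

   (ii) The image $N$ of $\varphi_{x,y}$ is an irreducible curve
   through $0$, and $q_L(x,y)$ is a positive integer multiple of
   $L\cdot N$.
\end{proof}

Expanding (i) and using $|\zeta|=1$, we get
\begin{equation}\label{expanded}
   q_L(x,y)=\ell|x|^2+m|y|^2-2\Re(wx\bar y)\ ,
\end{equation}
where
$$
   \ell=a_1+a_3+a_4=L\cdot F_2\ ,\qquad
   m=a_2+a_3+a_4=L\cdot F_1\ ,\qquad
   w=a_3+a_4\zeta\ .
$$
The coefficients $\ell,m\in\Z$ and $w\in R$ in \eqref{expanded} are
determined by the function $q_L$, as one sees by evaluating it at the
four vectors above.

\section{Reduction to non-negative coefficients}\label{sect reduction}

The following is the main step.

\begin{proposition}\label{prop reduction}
   For every ample line bundle $L$ on $X$ there is a $g\in\GL_2(R)$
   such that
   $$
      g^*L\equiv a_1F_1+a_2F_2+a_3\Delta+a_4\Sigma
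      \qquad\text{with all }a_j\ge0\ ,
   $$
   and such that the degree of $g^*L$ on each of $F_2,\Delta,\Sigma$ is
   at least its degree on $F_1$.
\end{proposition}

\begin{proof}
   Replace $L$ by a pull-back under $\GL_2(R)$ for which the positive
   integer $m=q_L(0,1)$ is as small as possible.

   For $r\in R$, the substitution $(x,y)\mapsto(x,\pm(y-rx))$ in
   \eqref{expanded} leaves $m$ unchanged and replaces $w$ by
   $mr\pm w$. Using the plus sign and dividing $a_3$ and $a_4$ by $m$
   with remainder, we arrange that $0\le a_3,a_4<m$. If now
   $a_3+a_4>m$, which cannot happen for $R=\Z$, we use the minus sign
   with $r=1+\zeta$ to replace $(a_3,a_4)$ by $(m-a_3,m-a_4)$. In
   either case we arrive at
   $$
      a_3\ge0\ ,\qquad a_4\ge0\ ,\qquad a_2=m-a_3-a_4\ge0\ .
   $$

   For any $r\in R$, the invertible map $(x,y)\mapsto(y,x+ry)$ sends
   $(0,1)$ to $(1,r)$. Hence $q_L(1,r)\ge m$, by the minimality of
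   $m$. Taking $r=0,1,\zeta$ gives the assertion on degrees. In
   particular $a_1-a_2=\ell-m\ge0$, so that $a_1\ge0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm min}]
   By Lemma~\ref{lemma form}(i), the formula says that $\eps(L)$ is
   the minimum of $q_L$ on $R^2\setminus\{0\}$. Both assertions of the
   theorem are therefore invariant under $\GL_2(R)$, and we may replace
   $L$ by the bundle $g^*L$ of Proposition~\ref{prop reduction}. Then
   $D=a_1F_1+a_2F_2+a_3\Delta+a_4\Sigma$ is effective, with
   $\mult_0D=a_1+m\ge m$.

   Let $C$ be an irreducible curve through $0$. If $C$ is one of the
   smooth curves $F_1,F_2,\Delta,\Sigma$, then
   $L\cdot C\ge m=m\cdot\mult_0C$ by the proposition. Otherwise
   $L\cdot C=D\cdot C\ge m\cdot\mult_0C$ by~(a). Together with
   Lemma~\ref{lemma form}(ii) this yields
   $$
      m\le\eps(L)\le\min_{R^2\setminus\{0\}}q_L\le q_L(0,1)=m\ .
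   $$
   So equality holds throughout, and $\eps(L)=L\cdot F_1$.
\end{proof}

In particular, for ample $L$ the form $q_L$ is positive on
$R^2\setminus\{0\}$.

\begin{example}
   The class $L\equiv7F_1+6F_2-3\Delta$ serves in \cite{BS08} to
   illustrate the difficulty caused by a negative coefficient. Its
   form is $q_L=x^2+3(x+y)^2$. For $g(x,y)=(y,x-y)$ we get
   $q_L\circ g=3x^2+y^2$. Thus $g^*L\equiv3F_1+F_2$ and $\eps(L)=1$.
\end{example}

\begin{remark}
   For an arbitrary imaginary quadratic order $\Z[\zeta]$ one has
   $\ell=a_1+a_3+|\zeta|^2a_4$, and only the last sentence in the proof
   of Proposition~\ref{prop reduction} breaks down. The condition
   $|\zeta|=1$ cannot be dropped: for all other imaginary quadratic
   orders, $E\times E$ carries ample line bundles whose Seshadri
   constant is not an integer \cite[Thm.~1]{BGS}.
\end{remark}

\section{The case without complex multiplication}\label{sect no cm}

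It remains to locate the minimum in Theorem~\ref{thm min}. For $R=\Z$
we do so by comparing a minimal vector with its reflection in a point.

\begin{proof}[Proof of Theorem~\ref{thm no cm}]
   The triples $(x,-y,y-x)$ with $x,y\in\Z$ are exactly the integer
   triples with sum zero. So $\eps(L)$ is the minimum of
   $b_1t_1^2+b_2t_2^2+b_3t_3^2$ over the non-zero $t\in\Z^3$ with
   $t_1+t_2+t_3=0$. This description is symmetric in the $b_j$. Hence
   $\eps(L)$ is the minimum on $\Z^2\setminus\{0\}$ of
   $$
      Q(c,d)=a_1d^2+a_2c^2+a_3(c+d)^2\ .
   $$
   In particular $a_2+a_3=Q(1,0)>0$, and so $a_1\ge a_2>0$. All numbers
   in the theorem are values of $Q$ at non-zero vectors, (2) being the
   value at $(a_1,a_2)/\gcd(a_1,a_2)$. We have to show that the
   minimum is among them.

   Let it be attained at $(c,d)$, necessarily a coprime pair. In view
   of (1) we may assume $Q(c,d)<a_2+a_3$. As at least two of $d$, $c$,
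   $c+d$ are non-zero, this forces $a_3<0$. From
   $$
      Q(c,d)=(a_2+a_3)c^2+(a_1+a_3)d^2+2a_3cd\ge a_2+a_3+2a_3cd
   $$
   we then get $cd>0$, so we may take $c,d>0$.

   If $(c,d)=(a_1,a_2)$, then $\gcd(a_1,a_2)=1$ and the minimum is the
   number (2). Otherwise $Q(c,d)\le Q(a_1-c,a_2-d)$. Put $s=a_1+a_2$
   and $\delta=a_1a_2+a_3s$. Then
   $$
      s\,Q(c,d)=(a_1d-a_2c)^2+\delta(c+d)^2
   $$
   identically in $c$ and $d$, and $\delta>0$ because
   $Q(a_1,a_2)=s\delta$. Passing from $(c,d)$ to $(a_1-c,a_2-d)$
   preserves the first square and turns $c+d$ into $s-(c+d)$. Hence
   $(c+d)^2\le(s-c-d)^2$, that is, $c+d\le s/2$. So the minimum occurs
   in (3).
\end{proof}

\begin{remark}
   The proof shows that the range in (3) can be cut down to
   $c+d\le\frac12(a_1+a_2)$.
\end{remark}

\section{The case with complex multiplication}\label{sect cm}

Here it suffices to complete the square.

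\begin{proof}[Proof of Theorem~\ref{thm cm}]
   Write $x=a+b\zeta$ and $y=c+d\zeta$. In both cases
   $n(u,v)=|u+v\zeta|^2$, and
   $$
      y-\zeta x=
      \begin{cases}
         (b+c)+(d-a)\zeta & \text{if }\zeta=i\ ,\\
         (b+c)+(d-a-b)\zeta & \text{if }\zeta=e^{\pi i/3}\ .
      \end{cases}
   $$
   Thus $P(a,b,c,d)=q_L(x,y)$. By Theorem~\ref{thm min} we need only
   show that a non-zero vector $(x,y)$ minimizing $q_L$ satisfies
   $|a|,|b|,|c|,|d|\le B$. In the notation of \eqref{expanded} put
   $$
      \delta=\ell m-|w|^2
      =a_1a_2+(a_1+a_2)(a_3+a_4)+(2-2\Re\zeta)\,a_3a_4\ .
   $$
   We have the identities
   $$
      m\,q_L(x,y)=|my-wx|^2+\delta|x|^2\ ,\qquad
      \ell\,q_L(x,y)=|\ell x-\bar wy|^2+\delta|y|^2\ ,
   $$
   and $\delta>0$ because $q_L(m,w)=m\delta$. At a minimizing vector
   the value of $q_L$ is at most $q_L(1,0)=\ell$ and at most
   $q_L(0,1)=m$. Hence $|x|^2,|y|^2\le\ell m/\delta$.

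   The denominator of $B$ is $\delta$ in case (i) and $3\delta$ in case
   (ii), while the numerator is at least $8\ell m$ and $32\ell m$
   respectively. So $B\ge8\ell m/\delta$ in both cases. Since
   $n(u,v)\ge\frac34\max\{u^2,v^2\}$, each of the integers
   $t=a,b,c,d$ satisfies
   \[
      |t|\le t^2\le\frac{4\ell m}{3\delta}\le\frac B6\ .\qedhere
   \]
\end{proof}

\begin{remark}
   Theorem~\ref{thm cm} therefore remains true with $\sqrt{B/6}$ in
   place of $B$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Bau99}
   Bauer, Th.: Seshadri constants on algebraic surfaces.
   Math. Ann. 313, 547--583 (1999)

\bibitem{BGS}
   Bauer, Th., Grimm, F.F., Schmidt, M.: On the integrality of Seshadri
   constants of abelian surfaces. arXiv:1805.05413

\bibitem{BS08}
   Bauer, Th., Schulz, C.: Seshadri constants on the self-product of an
   elliptic curve. J.~Algebra 320, 2981--3005 (2008)

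\bibitem{BSz98}
   Bauer, Th., Szemberg, T.: Appendix to: Seshadri constants and
   periods of polarized abelian varieties.
   Math. Ann. 312, 607--623 (1998)

\bibitem{BL}
   Birkenhake, C., Lange, H.: Complex abelian varieties.
   Second edition, Springer, 2004

\bibitem{Con97}
   Conway, J.H.: The sensual (quadratic) form.
   Mathematical Association of America, 1997

\bibitem{Ful}
   Fulton, W.: Intersection theory. Second edition, Springer, 1998

\bibitem{Kaw97}
   Kawamata, Y.: On the cone of divisors of Calabi--Yau fiber spaces.
   Internat. J. Math. 8, 665--687 (1997)

\bibitem{PAG}
   Lazarsfeld, R.: Positivity in algebraic geometry I. Springer, 2004

\bibitem{PS}
   Prendergast-Smith, A.: The cone conjecture for abelian varieties.
   arXiv:1008.4509

\bibitem{RS}
   Rosen, J., Shnidman, A.: N\'eron--Severi groups of product abelian
   surfaces. arXiv:1402.2233

\bibitem{Sch19}
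   Schmidt, M.: Integrality of Seshadri constants and irreducibility of
   principal polarizations on products of two isogenous elliptic
   curves. arXiv:1911.10843

\bibitem{Sch22}
   Schmidt, M.: Seshadri constants on abelian surfaces.
   arXiv:2204.06444

\bibitem{Sel74}
   Selling, E.: Ueber die bin\"aren und tern\"aren quadratischen
   Formen. J. reine angew. Math. 77, 143--229 (1874)

\end{thebibliography}

\end{document}
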